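\documentclass[aps,pre,twocolumn,letterpaper]{revtex4}
\usepackage{amsmath,amssymb}

\DeclareMathOperator{\tr}{tr}
\newcommand{\sop}[1]{\mathcal{#1}}
\newcommand{\Span}{\mathsf{K}}
\newcommand{\Choi}{\mathsf{C}}
\newcommand{\kket}[1]{|#1\rangle\!\rangle}
\newcommand{\bbra}[1]{\langle\!\langle #1|}
\newcommand{\Env}{^{\text B}}

\begin{document}

\title{On the Quantum Jarzynski Identity beyond Weak Coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Crooks expressed the Jarzynski identity of an open quantum system through
Hermitian maps that act on the system alone, and showed that these maps
measure heat when the coupling is weak. In this note we remove that
approximation. The maps describe an exact measurement, with positive
probabilities and no added disturbance, if and only if the span of the Kraus
operators is closed under commutation with the Hamiltonian. Every Lindblad
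dynamics that relaxes to equilibrium qualifies, with no secular or detailed
balance assumption, and for such dynamics the measured quantity can be made
the energy lost by a finite thermal bath. We also find the unique measurement
that reports the least work. In continuous time we obtain the exact minimum
power with which weak thermal collisions can generate a given Lindbladian, and
a bath that attains it.
\end{abstract}

\maketitle

\section*{Introduction}

Prepare a classical system in equilibrium at inverse temperature $\beta$ and
then change its Hamiltonian, as quickly as desired. The work $W$ varies from
trial to trial, but its exponential average depends only on the change in free
energy~\cite{Jarzynski},
\begin{equation}
\langle e^{-\beta W}\rangle=e^{-\beta\Delta F}.
\label{jarzynski}
\end{equation}
For an isolated quantum system the same is true of the difference between two
energy measurements~\cite{Tasaki,Kurchan}. For an open system one also records
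the heat $Q$ drawn from the environment, and sets
$W=\Delta E-Q$~\cite{DeRoeck}.

Crooks~\cite{Crooks} eliminated the environment from this description. Suppose
that during the $t$th time interval the system has Hamiltonian $H_t$ and
evolves by a quantum operation $\sop S_t$ that preserves the Gibbs state
$\pi_t=e^{-\beta H_t}/Z_t$. Let
$\sop R_t\rho=e^{-\beta H_t/2}\rho\,e^{-\beta H_t/2}$. Neglecting the
interaction energy, he found for one interval
\begin{equation}
\langle e^{\beta Q}\rangle=\tr\sop R_t^{-1}\sop S_t\sop R_t\,\rho ,
\label{heat}
\end{equation}
and for the whole experiment
\begin{equation}
\langle e^{-\beta W}\rangle
=\tr\sop R_\tau\prod_t[\sop R_t^{-1}\sop S_t\sop R_t]\,\sop R_0^{-1}\pi_0
=e^{-\beta\Delta F}.
\label{main}
\end{equation}
The second equality uses nothing but $\sop S_t\pi_t=\pi_t$. The physics, and
the approximation, lie in the first, which asserts that the trace is an
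average over the results of an experiment.

Later work has followed two routes. If the bath is given explicitly, exact
identities hold at any coupling~\cite{Esposito,Campisi,Manzano18}, and a work
reservoir can be included too~\cite{Alhambra,Aberg,Bobell}. The heat is then
defined by the microscopic model, and not by the reduced dynamics. If only the
reduced dynamics is given, Manzano, Horowitz and Parrondo~\cite{Manzano15}
justify Eq.~(\ref{main}) when each Kraus operator changes the energy by a
definite amount. This amounts to covariance under time translation. It fails
for generic Gibbs-preserving operations~\cite{Faist}, for nonsecular master
equations, and in general for the recent quantum Gibbs
samplers~\cite{CKG,DLL}. Beyond covariance there are fluctuation relations for
Lindblad equations that rest on the stationarity of a reference
state~\cite{Chetrite,JFChen}, and a theorem for arbitrary operations in which
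the entropy production and its weights are complex~\cite{Kwon}. Bai, Buscemi
and Scarani~\cite{Bai} obtain real values and positive weights from an entropy
production operator. That operator depends on the input state, and its mean is
not additive over successive intervals.

In this note we show that covariance is not needed. For any
finite-dimensional system we prove the following.

(i) The map $\sop R^{-1}\sop S\sop R$ is the Boltzmann-weighted result of a
measurement on the environment if and only if the Kraus operators of $\sop S$
span a space invariant under $[H,\cdot\,]$. The measurement does not depend on
the state or on the other intervals. Equation~(\ref{main}) and the detailed
work relation then hold exactly, with ordinary probabilities.

(ii) The condition holds for an open dense set of Gibbs-preserving operations,
and for every finite time step of every Lindbladian that relaxes to
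equilibrium. In both cases there is a finite thermal bath that reproduces
$\sop S$ exactly and whose loss of energy obeys Eq.~(\ref{heat}) exactly.

(iii) Without covariance, work is done even in equilibrium. We find the least
work compatible with the map $\sop R^{-1}\sop S\sop R$, and the unique
measurement that reports it.

(iv) For baths made of weak collisions, we determine which Gibbs-preserving
Lindbladians can be generated and the exact minimum power required.

That some cost is unavoidable is known. Bedingham and Maroney~\cite{Bedingham}
gave lower bounds on the excess heat of quantum operations and left their
attainability open. Strict energy conservation is known to single out secular
master equations~\cite{Soret}, and the power consumed by a collisional bath is
known not to be fixed by the Lindbladian~\cite{Barra}. The new content of
(iii) and (iv) is the optimum. Our main tools are also borrowed. They are the
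Radon--Nikodym theorem for completely positive maps~\cite{Arveson,Raginsky}
and the operator Jensen argument behind Matsumoto's optimal reverse
test~\cite{Matsumoto}, of which the construction in Ref.~\cite{Bai} is a
relative.

\section*{Background: Quantum Operations and Thermal Baths}

The system has dimension $d$, the temperature is finite and positive, and
$\hbar=1$. We regard an operator $A$ as a vector $\kket A$ with the
Hilbert--Schmidt inner product, and write $\sop S^\dagger$ for the adjoint of
a superoperator. A completely positive map and its Choi matrix~\cite{Choi} are
\begin{equation}
\sop S\rho=\sum_aA_a\rho A_a^\dagger,\qquad
\Choi(\sop S)=\sum_a\kket{A_a}\bbra{A_a}.
\end{equation}
The \emph{Kraus span} $\Span(\sop S)$ is the linear span of the $A_a$. It is
the support of $\Choi(\sop S)$, so it does not depend on the representation.
We say that $\sop S$ has \emph{full rank} if this span contains every
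operator. A quantum operation is a completely positive map that preserves the
trace.

The superoperator $\hat\omega=[H,\cdot\,]$ is self-adjoint, and its
eigenvalues are the Bohr frequencies. An operation is \emph{covariant} if it
commutes with the free evolution, or equivalently if $\Choi(\sop S)$ commutes
with $\hat\omega$. In that case, and only then, the Kraus operators can be
chosen to be ladder operators, $[H,A_a]=\omega_aA_a$.

Now let the system interact through a unitary $U$ with a finite bath that has
energies $E\Env_i$ and thermal populations $\gamma_i>0$. The blocks
$U_{fi}=\langle f|U|i\rangle$ are operators on the system. If we measure the
bath energy before and after, and find that it has fallen by $q$, the
unnormalized system state is
\begin{equation}
\sop S_q\rho=\sum_{E\Env_i-E\Env_f=q}\gamma_i\,U_{fi}\,\rho\,U_{fi}^\dagger .
\label{bathq}
\end{equation}
The reduced dynamics and the \emph{heat map} are
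\begin{equation}
\sop S=\sum_q\sop S_q,\qquad \sop T=\sum_qe^{\beta q}\sop S_q ,
\label{pair}
\end{equation}
so that $\langle e^{\beta Q}\rangle=\tr\sop T\rho$. Since
$e^{\beta q}\gamma_i=\gamma_f$,
\begin{equation}
\sop S\rho=\sum_{if}\gamma_iU_{fi}\rho U_{fi}^\dagger,\quad
\sop T\rho=\sum_{if}\gamma_fU_{fi}\rho U_{fi}^\dagger .
\label{bathpair}
\end{equation}
It follows from $UU^\dagger=I$ that $\sop TI=I$ at any coupling. Any unitary
can be generated by a suitable constant interaction, and $W=\Delta E-Q$
includes the work of switching that interaction on and off.

More generally, a \emph{heat measurement} of $\sop S$ is any finite family of
completely positive maps $\sop S_q$, labeled by distinct real numbers, that
sums to $\sop S$. Its heat map is defined by Eq.~(\ref{pair}). These are the
measurements that leave the average dynamics of the system untouched. We first
study this larger class, and return to thermal baths afterward.

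\section*{Hermitian Maps and Measurements of the Environment}

In this section $\sop S$ is completely positive but need not preserve the
trace. Choose linearly independent Kraus operators $A_1,\dots,A_r$. Each
Hermitian $r\times r$ matrix $X$ defines a Hermitian map
\begin{equation}
\sop S[X]\rho=\sum_{ab}X_{ab}\,A_a\rho A_b^\dagger ,
\end{equation}
whose Choi matrix is $\sum_{ab}X_{ab}\kket{A_a}\bbra{A_b}$. By independence,
$X\mapsto\sop S[X]$ is one to one, and $\sop S[X]$ is completely positive
exactly when $X\ge0$. Its Kraus span is then the image of the range of $X$
under $v\mapsto\sum_av_aA_a$. Every completely positive map whose Kraus span
lies in $\Span(\sop S)$ arises in this way.

The parts of a heat measurement satisfy
$0\le\Choi(\sop S_q)\le\Choi(\sop S)$. Heat measurements are therefore the
families
\begin{equation}
\sop S_q=\sop S[M_q],\qquad M_q\ge0,\qquad\sum_qM_q=I .
\label{povm}
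\end{equation}
This is the finite-dimensional Radon--Nikodym
theorem~\cite{Arveson,Raginsky}. When $\sop S$ is an operation, we realize the
family by dilating $\sop S$ to the isometry $\sum_aA_a\otimes|a\rangle$ and
measuring the environment with the transposed effects $M_q^{\mathsf T}$.

We can now say which maps are heat maps.
\emph{A completely positive map $\sop T$ is the heat map of a heat measurement
of $\sop S$ if and only if}
\begin{equation}
\Span(\sop T)=\Span(\sop S).
\label{samespan}
\end{equation}
Indeed, Eq.~(\ref{povm}) gives
\begin{equation}
\sop T=\sop S[D],\qquad D=\sum_qe^{\beta q}M_q ,
\label{D}
\end{equation}
and $D$ is positive definite, so the spans agree. Conversely, if the spans
agree then $\sop T=\sop S[D]$ for a unique $D>0$. Take the $q$ to be the
eigenvalues of $\beta^{-1}\ln D$, and the $M_q$ to be its spectral projectors.
We call this the \emph{canonical measurement} of the pair $(\sop S,\sop T)$.
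It has at most $d^2$ outcomes.

The canonical measurement is the only one for which the spaces
$\Span(\sop S_q)$ are linearly independent. For if the ranges of the $M_q$ are
independent and $v$ lies in the range of $M_q$, then $v=\sum_{q'}M_{q'}v$
forces $M_{q'}v=\delta_{qq'}v$. The $M_q$ are then orthogonal projectors, and
Eq.~(\ref{D}) is the spectral decomposition of $D$.

It is also optimal. Take any measurement with the same heat map, and put
$x_q=e^{\beta q}$ and $N_q=(D-x_q)M_q(D-x_q)\ge0$. Expanding the products and
using Eqs.~(\ref{povm}) and (\ref{D}), we find for $s\ge0$
\begin{align}
\sum_qx_q^2M_q-D^2&=\sum_qN_q\ \ge\ 0,
\label{second}\\
\sum_q\frac{M_q}{x_q+s}-\frac1{D+s}
&=\sum_q\frac{(D+s)^{-1}N_q(D+s)^{-1}}{x_q+s}.
\nonumber
\end{align}
Integrate the second line over $s$, using
$-\ln x=\int_0^\infty[(x+s)^{-1}-(1+s)^{-1}]\,ds$. The result is
$\ln D-\sum_q\beta qM_q\ge0$. Equality requires every $N_q$ to vanish. The
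range of $M_q$ then lies in the eigenspace of $D$ with eigenvalue $x_q$, so
the measurement is canonical. Moreover $\tr\sop S[X]\rho>0$ whenever $\rho>0$
and $X\ge0$ is nonzero. We conclude that
\emph{every measurement with heat map $\sop S[D]$ obeys
\begin{equation}
\beta\sum_qq\,\tr\sop S_q\rho\ \le\ \tr\sop S[\ln D]\rho .
\label{optimal}
\end{equation}
The canonical measurement gives equality for all states, and no other
measurement gives equality for any $\rho>0$.}

\section*{Exact Measurements of Heat Flow}

Let $\sop S$ be an operation with $\sop S\pi=\pi$, and take
\begin{equation}
\sop T=\sop R^{-1}\sop S\sop R .
\label{crooksmap}
\end{equation}
Then $\sop TI=I$, because $\sop RI=Z\pi$. The Kraus operators of $\sop T$ are
$e^{\beta H/2}A_ae^{-\beta H/2}=e^{\beta\hat\omega/2}A_a$. Since $\hat\omega$
is diagonalizable with real eigenvalues, $\hat\omega$ and
$e^{\beta\hat\omega/2}$ are polynomials in each other and have the same
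invariant subspaces. By Eq.~(\ref{samespan}),
\emph{the map $\sop R^{-1}\sop S\sop R$ is the heat map of a heat measurement
of $\sop S$ if and only if}
\begin{equation}
[H,\Span(\sop S)]\subseteq\Span(\sop S).
\label{condition}
\end{equation}
Covariance asks that the Choi matrix commute with $\hat\omega$.
Equation~(\ref{condition}) asks this only of the projector onto its support.

The canonical measurement is easy to compute. Define the matrix $\Omega$ by
$[H,A_a]=\sum_b\Omega_{ba}A_b$. Then
\begin{equation}
D=e^{\beta\Omega/2}\,e^{\beta\Omega^\dagger/2}.
\label{explicit}
\end{equation}
For a covariant operation we can make $\Omega$ diagonal. The outcomes are then
Bohr frequencies, and we recover the measurement of Ref.~\cite{Manzano15}. In
general the numbers $e^{\beta q/2}$ are the singular values of
$e^{\beta\Omega/2}$, which differ from its eigenvalues.

The condition can fail. Let a qubit have levels $|g\rangle$ and $|e\rangle$,
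with populations $\pi_g>\pi_e$, and let
$|+\rangle=(|g\rangle+|e\rangle)/\sqrt2$. Following Ref.~\cite{Faist}, measure
the energy, and prepare $|+\rangle$ if the result is $e$ and
$(\pi-\pi_e|+\rangle\langle+|)/\pi_g$ if it is $g$. This operation preserves
$\pi$. Its Kraus span contains $|+\rangle\langle e|$ but not
$[H,|+\rangle\langle e|]\propto|g\rangle\langle e|$. The product in
Eq.~(\ref{main}) still collapses to $e^{-\beta\Delta F}$, but this factor is
not the heat map of any measurement.

Such failures are exceptional, since every operation of full rank satisfies
Eq.~(\ref{condition}). Full rank is an open property, and any Gibbs-preserving
operation acquires it on being mixed with an arbitrarily small amount of the
operation $\rho\mapsto\pi\tr\rho$.

Furthermore, \emph{if a Lindbladian $\sop L$ drives every state to $\pi$, then
$e^{s\sop L}$ has full rank for every $s>0$.} The function
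$\det\Choi(e^{s\sop L})$ is analytic in $s$ and tends to
$\det(\pi\otimes I)>0$ at long times, so its zeros are isolated. Given $s>0$,
choose $s_0\in(0,s)$ that is not a zero. Write
$\sop L\rho=G\rho+\rho G^\dagger+\sop J\rho$ with $\sop J$ completely
positive. In the expansion of $e^{(s-s_0)\sop L}$ in powers of $\sop J$, every
term is completely positive, and the first has the invertible Kraus operator
$e^{(s-s_0)G}$. Hence $\Span(e^{s\sop L})$ contains
$e^{(s-s_0)G}\,\Span(e^{s_0\sop L})$, which is the space of all operators.

\section*{Finite Thermal Baths}

So far $q$ is the value of some observable of the environment. To deserve the
name of heat it should be the energy lost by a thermal bath. Here we show that
this can be arranged.
\emph{Let $\sop S$ and $\sop T$ be completely positive maps of full rank, with
$\sop S$ trace preserving and $\sop TI=I$. Then there are a thermal bath with
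at most $2d^6$ levels and a unitary $U$ whose reduced dynamics is exactly
$\sop S$ and whose heat map is exactly $\sop T$.}

Let $\mathsf P$ be the convex set of all such pairs, of any rank. It lies in
the real affine space of pairs of Hermitian maps that obey the two
normalization conditions, which has dimension $m=2(d^4-d^2)$. A pair of full
rank has positive definite Choi matrices, and so is an interior point of
$\mathsf P$.

First we approximate an arbitrary pair in $\mathsf P$. Give $\sop S$ and
$\sop T$ Kraus operators $A_a$ and $B_a$, $a=1,\dots,d^2$, padding with zeros
if necessary. The normalization conditions say that
\begin{equation*}
Y_A=\sum_aA_a\otimes|a\rangle,\qquad Y_B=\sum_aB_a^\dagger\otimes|a\rangle
\end{equation*}
are isometries. The complements of their ranges have equal dimension, so there
is a partial isometry $Y$ with $Y^\dagger Y=I-Y_BY_B^\dagger$ and
$YY^\dagger=I-Y_AY_A^\dagger$. Add a ground state $|0\rangle$ to the levels
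$|a\rangle$. In blocks that correspond to the ground state and the rest,
\begin{equation}
U=\begin{pmatrix}0&Y_B^\dagger\\ Y_A&Y\end{pmatrix}
\end{equation}
is unitary, with $U_{00}=0$, $U_{a0}=A_a$ and $U_{0a}=B_a$. Now raise the
excited energies, so that $\gamma_0\to1$. In Eq.~(\ref{bathpair}) the reduced
dynamics retains only the column $i=0$, and the heat map only the row $f=0$.
They therefore converge to $\sop S$ and $\sop T$. Thus the pairs produced by
thermal baths with $d^2+1$ levels are dense in $\mathsf P$.

Next we remove the error. Place the given interior pair at the center of a
nondegenerate simplex in $\mathsf P$. Move each of the $m+1$ vertices slightly,
to a pair produced by a unitary $U_j$ and a thermal state $\gamma^{(j)}$.
Barycentric coordinates depend continuously on the vertices, so the given pair
is a mixture of the new vertices with weights $\lambda_j>0$. Take
\begin{equation*}
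U=\bigoplus_jU_j,\quad\gamma=\bigoplus_j\lambda_j\gamma^{(j)},\quad
H\Env=-\beta^{-1}\ln\gamma .
\end{equation*}
This bath is thermal, and by Eq.~(\ref{bathpair}) it produces the required
mixture. It has $(m+1)(d^2+1)\le2d^6$ levels, which completes the proof.

If $\sop S$ has full rank and preserves $\pi$, then the map of
Eq.~(\ref{crooksmap}) meets these hypotheses. Equation~(\ref{heat}) then holds
exactly for the heat as Crooks defined it, by two measurements of the bath
energy. The coupling is in general strong, and we make no claim that
Eq.~(\ref{heat}) holds for every bath that generates $\sop S$.

\section*{Quantum Jarzynski Identity}

We can now assemble the experiment. Start in $\pi_0$ and measure $H_0$. Apply
Gibbs-preserving operations $\sop S_1,\dots,\sop S_\tau$, each of which
satisfies Eq.~(\ref{condition}) for its own Hamiltonian. In each interval use
a fresh environment and any measurement with heat map
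$\sop T_t=\sop R_t^{-1}\sop S_t\sop R_t$. Finally measure $H_\tau$. If
$\Pi^t_n$ is the projector of $H_t$ for the energy $E^t_n$, the probability of
a complete record is
\begin{equation}
p(n,\mathbf q,m)=\frac{e^{-\beta E^0_n}}{Z_0}
\tr\big[\Pi^\tau_m\,\sop S_{\tau,q_\tau}\cdots\sop S_{1,q_1}\Pi^0_n\big].
\label{record}
\end{equation}
These numbers are nonnegative and sum to one. The work is
$W=E^\tau_m-E^0_n-\sum_tq_t$. On multiplying by $e^{-\beta W}$ and summing,
each $q_t$ produces a heat map:
\begin{align}
\langle e^{-\beta W}\rangle
&=\tr\sop R_\tau\,\sop T_\tau\cdots\sop T_1\,\sop R_0^{-1}\pi_0
\nonumber\\
&=\frac1{Z_0}\tr\big[e^{-\beta H_\tau}\,\sop T_\tau\cdots\sop T_1I\big]
=\frac{Z_\tau}{Z_0}.
\label{exact}
\end{align}
\emph{Both equalities in Eq.~(\ref{main}) are therefore exact.} This covers
any sequence of relaxing Lindblad evolutions, of any durations, and in that
case $Q$ can be taken to be the energy lost by finite thermal baths.

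The detailed relation follows as well. Define
\begin{equation}
\tilde{\sop S}_{-q}=e^{\beta q}\sop S_q^\dagger .
\label{reverse}
\end{equation}
These maps sum to $\sop T^\dagger=\sop R\sop S^\dagger\sop R^{-1}$, which is
the time reversal of $\sop S$ defined in Ref.~\cite{CrooksReversal}, or Petz
map. For a thermal bath they are the maps of Eq.~(\ref{bathq}) with
$U^\dagger$ in place of $U$. Our dilation is thus tabletop reversible in the
sense of Ref.~\cite{Aw}. Start from $\pi_\tau$ and apply the reversed
measurements in reverse order. Taking the adjoint inside the trace of
Eq.~(\ref{record}) shows that the reversed record has probability
$e^{-\beta(W-\Delta F)}p(n,\mathbf q,m)$. Its work is $-W$, and so
\begin{equation}
p(W)=e^{\beta(W-\Delta F)}\,\tilde p(-W).
\end{equation}

Conversely, suppose that measurements of $\sop S$ and of its time reversal
have transition probabilities in the ratio $e^{\beta q}$ between all pure
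states. By linearity they obey Eq.~(\ref{reverse}), and summing over $q$ gives
Eq.~(\ref{crooksmap}). Equation~(\ref{condition}) is therefore also necessary
for this form of microscopic reversibility.

Note that any operation of full rank has a positive definite fixed point
$\pi_t$. Setting $\beta H_t=-\ln\pi_t$, we obtain the Hatano--Sasa
relation~\cite{HatanoSasa} for an arbitrary sequence of such operations,
without the ladder condition of Ref.~\cite{Manzano15}.

\section*{The Work of Maintaining Equilibrium}

The price of giving up covariance appears in a single interval with fixed $H$
and initial state $\pi$. The mean energy does not change, so
$\langle W\rangle=-\langle Q\rangle$. By Eq.~(\ref{optimal}),
\emph{the least mean work of any measurement with heat map
$\sop R^{-1}\sop S\sop R$ is
\begin{equation}
w=-\beta^{-1}\tr\sop S\big[\ln(e^{\beta\Omega/2}e^{\beta\Omega^\dagger/2})
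\big]\pi ,
\label{w}
\end{equation}
and only the canonical measurement attains it.}

This quantity is a relative entropy. Define
\begin{equation*}
\chi=\sum_a\kket{A_a\pi^{1/2}}\bbra{A_a\pi^{1/2}},\qquad
\chi'=e^{\beta\hat\omega/2}\chi\,e^{\beta\hat\omega/2}.
\end{equation*}
If $\Lambda$ is the matrix with columns $\kket{A_a\pi^{1/2}}$, then
$\chi=\Lambda\Lambda^\dagger$, $\chi'=\Lambda D\Lambda^\dagger$ and
$\tr\sop S[X]\pi=\tr\Lambda X\Lambda^\dagger$. The polar decomposition of
$\Lambda$ gives
\begin{equation}
\beta w=-\tr\chi\ln(\chi^{-1/2}\chi'\chi^{-1/2}),
\end{equation}
with all functions taken on the support of $\chi$. This is the
Belavkin--Staszewski entropy~\cite{BS} of $\chi$ relative to the unnormalized
operator $\chi'$.

The canonical measurements remain optimal under driving. The state at the start
of each interval does not depend on how the heat is measured, so by
Eq.~(\ref{optimal}) they minimize $\langle W\rangle$ in every protocol. They
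also minimize the variance of $e^{-\beta W}$, and hence the statistical error
in estimating $e^{-\beta\Delta F}$. To see this, write
\begin{equation*}
\langle e^{-2\beta W}\rangle=\tr\sop R_\tau^2\prod_t
\sop S_t\Big[\sum_qx_q^2M_{t,q}\Big]\,\sop R_0^{-2}\pi_0 .
\end{equation*}
By Eq.~(\ref{second}), each factor exceeds its canonical value
$\sop S_t[D_t^2]$ by a completely positive map.

Could a different heat map avoid the cost? Equation~(\ref{exact}), applied to
one interval followed by a sudden change to an arbitrary final Hamiltonian,
shows that the Jarzynski identity holds for all such experiments if and only
if $\sop TI=I$. We claim that \emph{every heat measurement of a
Gibbs-preserving operation with $\sop TI=I$, and in particular every finite
thermal bath at any coupling, obeys
\begin{equation}
\beta\langle W\rangle\ \ge\
\frac{\|\chi-\chi_\theta\|_1^2}{8\,\theta(1+\theta)}
\label{nogo}
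\end{equation}
in equilibrium, for all $\theta>0$.} Here
$\chi_\theta=e^{-i\theta\beta\hat\omega}\chi\,e^{i\theta\beta\hat\omega}$.

List the Kraus operators of all the $\sop S_q$ as $C_k$, with outcomes $q_k$.
By Eq.~(\ref{record}), $W$ has the distribution of the observable
$\hat W=\hat\omega\otimes I-I\otimes\sum_kq_k|k\rangle\langle k|$ in the unit
vector $\Psi=\sum_k\kket{C_k\pi^{1/2}}\otimes|k\rangle$. The vectors $\Psi$
and $e^{-i\theta\beta\hat W}\Psi$ purify $\chi$ and $\chi_\theta$. The trace
norm contracts under a partial trace, so
\begin{equation*}
\tfrac14\|\chi-\chi_\theta\|_1^2
\le1-|\langle e^{-i\theta\beta W}\rangle|^2
\le2\langle1-\cos\theta\beta W\rangle .
\end{equation*}
For real $y$,
\begin{equation*}
\frac{1-\cos\theta y}{\theta(1+\theta)}\le\frac{y^2}{2+|y|}\le e^{-y}-1+y .
\end{equation*}
The first inequality combines $1-\cos u\le u^2/2$ with $1-\cos u\le|u|$. The
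second is equivalent to $\tanh(y/2)\le y/2$ when $y\ge0$, and follows from the
Taylor series when $y<0$. Set $y=\beta W$ and average. Since
$\langle e^{-\beta W}\rangle=1$, we obtain Eq.~(\ref{nogo}).

The right side of Eq.~(\ref{nogo}) vanishes for all $\theta$ only if $\sop S$
is covariant, and in that case the ladder measurement gives $W=0$. Covariance
is thus not a condition for the Jarzynski identity. It is the condition under
which that identity is compatible with zero work in equilibrium.

For a finite time step the minimum in Eq.~(\ref{w}) is sharp among
measurements of the environment, but a thermal bath need not attain it. If
$H=0$, for example, then $w=0$. A finite bath with $\langle W\rangle=0$ has
$W=0$ in every trial, by Eq.~(\ref{jarzynski}) and strict convexity. Then $U$
commutes with $H\Env$, and $\sop S$ is a mixture of operations with maximally
mixed baths. Not every unital operation has this form~\cite{Haagerup}. For the
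weak collisions considered below, the gap between measurements and baths
closes.

\section*{Continuous Time}

Write a Lindbladian with $\sop L\pi=0$ as
\begin{equation}
\sop L\rho=-i[H',\rho]+\sop J\rho-\tfrac12\{\sop J^\dagger I,\rho\}.
\label{lindblad}
\end{equation}
Adding multiples of $I$ to the Kraus operators $L$ of the jump map $\sop J$
can be compensated by a change of $H'$. We use this freedom to impose
$\tr\pi L=0$. The jump map is then determined by $\sop L$, because
$\Choi(\sop J)$ results from applying the projection
$L\mapsto L-(\tr\pi L)I$ to both sides of $\Choi(\sop L)$.

Suppose first that $\Span(\sop J)$ has the largest possible dimension $d^2-1$,
as it does generically. Put
$\sop S=1+(\sop L+i\hat\omega)/\nu$. The Choi matrix of $\sop S$ is
$\kket I\bbra I+O(1/\nu)$, and its block on the traceless operators is $1/\nu$
times a fixed positive definite matrix. By the Schur complement, it is
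positive definite for large $\nu$. Thus $\sop S$ is a Gibbs-preserving
operation of full rank, and has a finite thermal bath with heat map
$\sop T=\sop R^{-1}\sop S\sop R$. Let the system evolve freely and collide
instantaneously with fresh copies of this bath, at Poisson times of rate
$\nu$. The average dynamics has generator $\sop L$, and the Boltzmann-weighted
dynamics has generator
$-i\hat\omega+\nu(\sop T-1)=\sop R^{-1}\sop L\sop R$. For any piecewise
constant protocol of such Lindbladians, we obtain the continuous time formula
of Ref.~\cite{Crooks} as an exact average over measured energies:
\begin{align}
\langle e^{-\beta W}\rangle
&=\tr\sop R_\tau\exp\Big\{\int_0^\tau\!\sop R_t^{-1}\sop L_t\sop R_t\,dt\Big\}
\sop R_0^{-1}\pi_0
\nonumber\\&=e^{-\beta\Delta F}.
\label{continuous}
\end{align}
The exponential is time ordered.

The more usual model of a Markovian bath uses frequent \emph{weak
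collisions}~\cite{Attal,Barra}. Identical finite thermal units arrive one
after another, and each interacts for a time $h\to0$ through
\begin{equation*}
U=\exp\big[-ih(H'\otimes I+I\otimes H\Env)-i\sqrt h\,V\big].
\end{equation*}
Here $H'$ and $V$ are arbitrary Hermitian operators with
$\sum_i\gamma_iV_{ii}=0$. Each collision is close to the identity, but it need
not conserve $H+H\Env$. Expanding Eq.~(\ref{bathq}) to order $h$ gives a
generator of the form of Eq.~(\ref{lindblad}), in which the jumps that carry
heat $q$ are
\begin{equation}
\sop J_q\rho=\sum_{E\Env_i-E\Env_f=q}\gamma_iV_{fi}\,\rho\,V_{fi}^\dagger .
\label{jumps}
\end{equation}
The power consumed in equilibrium is $P=-\sum_qq\tr\sop J_q\pi$.

\emph{A Lindbladian with $\sop L\pi=0$ can be generated by weak thermal
collisions if and only if $\Span(\sop J)$ is closed under Hermitian
conjugation. In that case $\sop J^\dagger=\sop J[D]$ for a unique $D>0$, and
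the minimum power over all such baths is
\begin{equation}
P_{\min}=-\beta^{-1}\tr\sop J[\ln D]\,\pi .
\label{power}
\end{equation}
It is attained by units of at most $d^2-1$ thermal qubits.}

For the lower bound, take any bath that generates $\sop L$. Put
$v_{fi}=\tr\pi V_{fi}$ and replace $V$ by the Hermitian operator
$V-I\otimes v$, which still has zero bath average. This shifts each jump
operator by a multiple of $I$, so after adjusting $H'$ the generator is
unchanged. The power falls by
\begin{equation*}
\tfrac12\sum_{if}(E\Env_f-E\Env_i)(\gamma_i-\gamma_f)\,|v_{fi}|^2\ \ge\ 0 .
\end{equation*}
We may therefore assume that $\tr\pi V_{fi}=0$, so that
$\sum_q\sop J_q=\sop J$. Since $V_{fi}^\dagger=V_{if}$, Eq.~(\ref{jumps})
gives
\begin{equation}
\sop J_{-q}=e^{\beta q}\sop J_q^\dagger ,
\label{ldb}
\end{equation}
and hence $\sum_qe^{\beta q}\sop J_q=\sop J^\dagger$. The bath is thus a heat
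measurement of $\sop J$ with heat map $\sop J^\dagger$.
Equation~(\ref{samespan}) shows that $\Span(\sop J)$ is closed under
conjugation, and Eq.~(\ref{optimal}) shows that $P\ge P_{\min}$. Read as a
statement about the bath, this last step is a form of the matrix
energy--entropy balance inequality of Ref.~\cite{Fawzi}.

To attain the bound, let $\sop J_q$ be the canonical measurement of the pair
$(\sop J,\sop J^\dagger)$. The family $e^{-\beta q}\sop J_{-q}^\dagger$ also
sums to $\sop J$, has heat map $\sop J^\dagger$, and has independent Kraus
spans. By uniqueness it is the same family, so Eq.~(\ref{ldb}) holds. Choose
independent Kraus operators for each $\sop J_q$ with $q>0$. For each such
operator $L$, put into the unit a qubit with gap $q$, and add to $V$ the term
\begin{equation*}
\sqrt{1+e^{\beta q}}\,
\big(L\otimes|0\rangle\langle1|+L^\dagger\otimes|1\rangle\langle0|\big).
\end{equation*}
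Each nonzero $V_{fi}$ flips exactly one qubit, so the qubits contribute
separately to Eq.~(\ref{jumps}). This one contributes $L\rho L^\dagger$ at
heat $q$ and $e^{\beta q}L^\dagger\rho L$ at heat $-q$. By Eq.~(\ref{ldb}) we
recover every $\sop J_q$ with $q\ne0$. For $q=0$ do the same with $L/\sqrt2$,
which yields $(\sop J_0+\sop J_0^\dagger)/2=\sop J_0$. The resulting bath
performs the canonical measurement and uses at most
$\dim\Span(\sop J)\le d^2-1$ qubits, as claimed.

The Boltzmann-weighted generator of this bath is
$\sop L+\sop J^\dagger-\sop J$. It annihilates $I$, so Eq.~(\ref{continuous})
holds with this generator in place of $\sop R^{-1}\sop L\sop R$. Both the
identity and the least power are now expressed through the reduced dynamics
alone.

To see when the power vanishes, define the equilibrium flux
$a(\omega,q)=\sum_{E_m-E_n=\omega}\tr[\Pi_m\sop J_q(\Pi_n\pi)]$. Stationarity
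gives $\sum\omega\,a(\omega,q)=\tr H\sop L\pi=0$, and Eq.~(\ref{ldb}) gives
$a(-\omega,-q)=e^{-\beta(\omega-q)}a(\omega,q)$. Therefore
\begin{equation*}
P_{\min}=\tfrac12\sum_{\omega,q}(\omega-q)\big(1-e^{-\beta(\omega-q)}\big)\,
a(\omega,q).
\end{equation*}
Every term is nonnegative, and the sum vanishes exactly when the Kraus
operators of each $\sop J_q$ satisfy $[H,L]=qL$. Together with
Eq.~(\ref{ldb}), this says that the dissipator has the Davies
form~\cite{Davies}. Conversely, a Davies decomposition has independent spans,
and so is canonical. The Gibbs sampler of Ref.~\cite{CKG} has a jump span
closed under conjugation. Equation~(\ref{power}) is thus the exact cost of
running it by weak collisions, and that cost is positive unless its dissipator
is of Davies form.

As an illustration, take a qubit with $H'=H=\omega\sigma_z/2$, $\omega>0$, and
retain the nonsecular terms:
\begin{align*}
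\sop J\rho=\kappa\big[&e^{-\beta\omega/2}\sigma_+\rho\sigma_-
+e^{\beta\omega/2}\sigma_-\rho\sigma_+\\
&+c\,(\sigma_+\rho\sigma_++\sigma_-\rho\sigma_-)\big],\qquad0\le c<1 .
\end{align*}
This dynamics preserves $\pi$, and is covariant only for $c=0$. Here
$\sop J^\dagger=\sop R^{-1}\sop J\sop R$ and $\sop J^\dagger I$ commutes with
$H$, so the optimal bath obeys Eq.~(\ref{continuous}) as it stands. Let $C$
and $C'$ be the coefficient matrices of $\sop J$ and $\sop J^\dagger$ in the
basis $\sigma_\pm$. They differ by an exchange of the diagonal entries. The
matrix $D$ is similar to $C^{-1}C'$, which has unit determinant and trace
$2(\cosh\beta\omega-c^2)/(1-c^2)$. Its eigenvalues are $e^{\pm\beta q}$, where
\begin{equation}
\sinh\frac{\beta q}2=\frac{\sinh(\beta\omega/2)}{\sqrt{1-c^2}} .
\end{equation}
Hence $\ln D=\beta q\,(D-\cosh\beta q)/\sinh\beta q$. Inserting
$\tr\sop J\pi=\kappa/\cosh(\beta\omega/2)$ and
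$\tr\sop J^\dagger\pi=\cosh(\beta\omega)\tr\sop J\pi$ into Eq.~(\ref{power}),
we find
\begin{equation}
P_{\min}=\kappa\,c^2\,q\,\frac{\tanh(\beta q/2)}{\cosh(\beta\omega/2)} .
\end{equation}
At $c=0$ the heat arrives in quanta of the level spacing and equilibrium costs
nothing, as in the weak coupling theory. For $c>0$ the Jarzynski identity is
unchanged, but the quantum of heat exceeds the level spacing and power must be
supplied.

\end{document}
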